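# Permutation modules of finite orthogonal groups on vectors and nonsingular points, for every $q$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hall and Nguyen determined the cross-characteristic permutation modules of orthogonal groups on nonsingular points for $q=2,3$, and posed the problem for general $q$. We solve it for all $q$, all non-defining characteristics and all dimensions $m\ge5$, giving the submodule lattices and the dimensions of the composition factors. We also classify the submodules of the permutation module on all vectors in terms of right ideals of the group algebra of $SL_2(q)$.

## 1. Introduction and results

Let $\mathbb F=\mathbb F_q$, and let $k$ be an algebraically closed field of characteristic $\ell\ge0$ with $\ell\nmid q$. Let $(V,Q)$ be a quadratic space over $\mathbb F$ of dimension $m\ge5$ with nondegenerate polar form $(\ ,\ )$. Put $G=O(V)$ and $\Omega=\Omega(V)$. The orbits of $G$ on nonsingular points are
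$$\mathcal P_a=\{\langle v\rangle: Q(v)=a\},\qquad a\in\mathbb F^*\text{ modulo squares}.$$

**Previous work.** The module on singular points is known for all $q$, by Liebeck [L], Lataille–Sin–Tiep [LST] and Sin–Tiep [ST]. Hall and Nguyen described $k\mathcal P_a$ for $m\ge6$ when $q=2$ [HN1] and $q=3$ [HN2], using that these actions have rank 3. The general case is the orthogonal part of [HN2, Problem 1.1]. The rank grows with $q$, and I know of no earlier general solution for $q>3$.

In characteristic zero, the decomposition of $k[V]$ is an instance of Howe duality; see Gurevich–Howe [GH] and Kriz [K]. Some of the simple modules below, with their dimensions, occur in [ST] and in Magaard–Malle [MM].

**What is new.** Theorem 2 removes the restriction on $q$, and Theorem 1 treats the larger module $k[V]$ in every non-defining characteristic. The mixed model of the Weil representation, and the use of characters of unipotent subgroups, come from Howe's theory of rank (see [GH]). The new steps are a description of the image of $kG$ valid for every $\ell$, and the exact placement of the one-dimensional composition factors. The unitary part of the problem is not treated here.

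### 1.1. The module on vectors

We use the following standard facts [KL, Ch. 2]. The group $\Omega$ is quasisimple. The quotient $G/\Omega$ is elementary abelian of order $2\gcd(2,q-1)$ and is generated by reflections (orthogonal transvections if $q$ is even). Both groups have as orbits on $V$ the sets $\{0\}$ and $\{v\ne0:Q(v)=c\}$. Let $\mathrm{sgn}$ be the character of $G$ that is $-1$ on all reflections.

Let $\omega=\omega(V)$ be the space of functions $V\to k$. Fix a nontrivial character $\psi:\mathbb F\to k^*$. Let $\chi:\mathbb F^*\to k^*$ be trivial for $m$ even and the Legendre symbol for $m$ odd. The Weil representation of $H=SL_2(q)$ on $\omega$ (see [Ge] and [Bu, §4.1]) commutes with $G$. The elements $\mathsf n(c)=\left(\begin{smallmatrix}1&c\\0&1\end{smallmatrix}\right)$, $\mathsf d(t)=\mathrm{diag}(t,t^{-1})$ and $\mathsf w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ act by
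$$\mathsf n(c)f(v)=\psi(cQ(v))f(v),\quad \mathsf d(t)f(v)=\chi(t)f(tv),\quad \mathsf wf(v)=\frac{\gamma}{q^m}\sum_u\psi((u,v))f(u),$$
where $\gamma=\sum_u\psi(Q(u))$. These formulas involve only roots of unity and $1/q$, so they are valid over $k$. Orthogonal sums of spaces give tensor products of representations.

Let $N=\{\mathsf n(c)\}$. The idempotent $e_c=q^{-1}\sum_t\psi(-ct)\mathsf n(t)$ projects $\omega$ onto the functions supported on $Q=c$.

Let $\omega'$ consist of the functions with sum zero on every $G$-orbit. For a right ideal $I$ of $kH$ with left annihilator ${}^\perp I$, put
$$I^-=I\omega',\qquad I^+=\{f\in\omega:{}^\perp I\,f\subseteq\omega^G\}.$$

**Theorem 1.**

(a) *$I^-\subseteq I^+$ are $G$-submodules. Every $G$-submodule of $\omega$ lies between $I^-$ and $I^+$ for exactly one $I$.*

(b) *$\Omega$ acts trivially on $I^+/I^-$. So does $G$ if $\ell\nmid q+1$.*

(c) *The composition factors of $\omega$ of dimension greater than 1 are pairwise non-isomorphic modules $D_\tau$, indexed by the simple $kH$-modules $\tau$. The multiplicity of $D_\tau$ is the dimension of the projective cover of $\tau$.*

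*For $m\ge6$ the same holds with $\Omega$ in place of $G$. The $\Omega$-submodules are then exactly the subspaces in the intervals $[I^-,I^+]$.*

### 1.2. The blocks of $SL_2(q)$

Put $\bar H=H$ if $\ell\ne2$, and $\bar H=PSL_2(q)$ if $\ell=2$. Write $|\bar H|_\ell=2r+1$ for $\ell$ odd and $|\bar H|_2=4r$ for $\ell=2$. Let $P_\tau$ be the projective cover of a simple $k\bar H$-module $\tau$. Its *heart* is $\operatorname{rad}P_\tau/\operatorname{soc}P_\tau$. The blocks are of the following known types [Bo, Chs. 7 and 9], [E]; see also [S].

1. There is one simple module, and its projective cover is uniserial of length the order of the defect group.
2. $\ell$ is odd and there are two simple modules. If $\ell\mid q-1$, their dimensions are $1$ and $q$, or both $(q+1)/2$. If $\ell\mid q+1$, both are $(q-1)/2$. The projective covers are uniserial of length $2r+1$, with alternating factors.
3. $\ell$ is odd, $\ell\mid q+1$, and the simple modules are $k$ and $\sigma$, with $\dim\sigma=q-1$. The heart of $P_k$ is $\sigma$. That of $P_\sigma$ is the direct sum of $k$ and a uniserial module with $r-1$ factors $\sigma$.
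4. $\ell=2$, and the simple modules are $k,\sigma,\sigma'$, with $\dim\sigma=\dim\sigma'=(q-1)/2$. The following statements also hold with $\sigma,\sigma'$ interchanged.
   - If $q\equiv1\pmod4$, then $P_\sigma$ is uniserial, with $4r+1$ factors $\sigma,k,\sigma',k,\dots,\sigma$. The heart of $P_k$ is the direct sum of two uniserial modules $(\sigma,k,\sigma',\dots,\sigma')$ and $(\sigma',k,\sigma,\dots,\sigma)$ of length $4r-1$.
   - If $q\equiv3\pmod4$, the heart of $P_k$ is $\sigma\oplus\sigma'$. That of $P_\sigma$ is the direct sum of $k$ and a uniserial module $(\sigma',\sigma,\dots,\sigma')$ of length $2r-1$.

The two members of a pair of dimension $(q\pm1)/2$ have $e_c\ne0$ for complementary square classes of $c\in\mathbb F^*$. Each block has at most one simple module $\tau$ with $e_a\tau\ne0$, and then $\dim e_a\tau=1$.

Let $C=\operatorname{Ind}_B^H\chi$, where $B$ is the upper triangular subgroup. Fix $a\in\mathbb F^*$. From now on, $\sigma$ is the unique composition factor of $C$ with $e_a\sigma\ne0$. We call its block *special*.

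### 1.3. The module on nonsingular points

Write $V=V_0\perp\mathbb H^n$, where $\mathbb H$ is a hyperbolic plane and $V_0$ is anisotropic of dimension $m_0\le2$. Thus **$n$ is the Witt index**. Call $a$ *represented* if $a\in Q(V_0)$. For $m_0=0,1,2$ respectively,
$$|\mathcal P_a|=\frac{q^{n-1}(q^n-1)}{\gcd(2,q-1)},\qquad \frac{q^n(q^n\pm1)}2,\qquad \frac{q^n(q^{n+1}+1)}{\gcd(2,q-1)},$$
with the plus sign in the middle when $a$ is represented.

We identify $k\mathcal P_a$ with the even functions in $e_a\omega$. Then $k\mathcal P_a=\bigoplus_b M_b$, where $b$ runs over the blocks of $k\bar H$ with $be_a\ne0$ on which $-1$ acts as $\chi(-1)$.

A module is *described by* a labelled poset if its submodule lattice is isomorphic to the lattice of down-sets, with the labels giving the composition factors. We specify posets by generating chains, with these conventions:

- Each displayed $k$ or $\mathrm{sgn}$ is a new node.
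- For a node $D$, the *cell* $[D]$ consists of two incomparable nodes $D,k$ if $\ell\nmid n$. It is the chain $k>D>k$ if $\ell\mid n$.
- An inequality involving a cell applies to all its nodes.

**Theorem 2.** *Distinct $M_b$ have no common composition factor, so the lattice of $k\mathcal P_a$ is the product of their lattices. If $b$ is not special and $\tau$ is its simple module with $e_a\tau\ne0$, then $M_b$ has the lattice of $P_\tau$, with each factor $\tau'$ replaced by $D_{\tau'}$. The special summand $M$ is as follows.*

**(A)** *Suppose $\ell\nmid q-1$, and either $\ell\nmid q+1$ or $m$ is odd.* Then $M=k\oplus D_\sigma$ if $\ell\nmid|\mathcal P_a|$. Otherwise $M$ is $k>D_\sigma>k$.

**(B)** *Suppose $\ell$ is odd and $\ell\mid q-1$.* The block has two simple modules $\xi,\eta$, where $\xi$ is the one occurring in $\omega(V_0)$. According as $a$ is or is not represented, $M$ is
$$k\oplus\bigl(D_\xi>[D_\eta]>D_\xi>\dots>D_\xi\bigr)\qquad\text{or}\qquad [D_\eta]>D_\xi>\dots>[D_\eta].$$
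Each alternating sequence has $2r+1$ terms.

**(C)** *Suppose $\ell$ is odd, $\ell\mid q+1$ and $m$ is even.* Take nodes $X_j$ labelled $D_\sigma$ and $W$ labelled $D_k$. Let $\Delta$ be generated by $X_0>W>X_r$ and $X_0>X_1>\dots>X_r$. If $m_0=2$, insert a node $\mathrm{sgn}$ in each link of the second chain. Then $M$ is $k\oplus\Delta$ if $\ell\nmid|\mathcal P_a|$. Otherwise $M$ is $\Delta$ together with $k>W>k$.

For $\ell=2$, label $X_j$ by $D_\sigma$ for $j$ even and by $D_{\sigma'}$ for $j$ odd. Label $W$ and $W_j$ by $D_k$.

**(D)** *Suppose $\ell=2$ and $q\equiv1\pmod4$.* Fix a nonsquare $t$. Let $\Delta$ be generated by
$$X_0>W_1>X_1>\dots>W_{2r}>X_{2r},\qquad [W_1]>[W_2]>\dots>[W_{2r}],$$
and by $[W_j]>X_j>[W_{j+1}]$ for each $0\le j\le2r$ such that $at^j$ is represented, omitting nonexistent cells. Then $M$ is $k\oplus\Delta$ if $a$ is represented, and $\Delta$ otherwise.

**(E)** *Suppose $\ell=2$ and $q\equiv3\pmod4$.* Let $\mathcal L$ be the chain $X_0>X_1>\dots>X_{2r}$, and $\mathcal S$ the chain $X_0>W>X_{2r}$. A superscript $+$ means that a node $k$ is inserted in every link. Then $M$ is given by this table.

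| | $n$ odd | $n$ even |
|---|---|---|
| $a$ not represented | $k\oplus\{\mathcal L;\mathcal S\}$ | $\{\mathcal L;\mathcal S;\ k>W>k\}$ |
| $m_0=1$, $a$ represented | $\{\mathcal L;\mathcal S;\ X_0>k;\ k>X_{2r}\}^*$ | $k\oplus\{\mathcal L;\mathcal S^+\}$ |
| $m_0=2$ | $k\oplus\{\mathcal L^+;\mathcal S\}$ | $\{\mathcal L^+;\mathcal S^+\}^*$ |

The two starred diagrams are read linearly. Take the vector space with the nodes as basis, graded by labels. Let $\partial$ send each node to the sum of its immediate successors. Then submodules correspond to $\partial$-stable graded subspaces.

To state the dimensions, put $d_i=(q^{in}-1)/(q^i-1)$ and define $\nu_c$ as follows. The plus sign is taken when $c$ is represented.

| | $m_0=0$ | $m_0=1$ | $m_0=2$ |
|---|---|---|---|
| $\nu_c$ for $c\ne0$ | $(d_2-d_1)/q$ | $d_2\pm d_1$ | $qd_2+d_1$ |
| $\nu_0$ | $\nu_1+d_1$ | $d_2$ | $\nu_1-qd_1$ |

Let $\delta(\cdot)$ be 1 if the stated condition holds, and 0 otherwise.

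**Theorem 3.** *The factors in Theorem 2 satisfy*
$$\dim D_\tau=\sum_{c\in\mathbb F}\nu_c\dim e_c\tau+\varepsilon(\tau),$$
*where $\varepsilon(\tau)=0$ except in the following cases.*

- *In a non-special block, $\varepsilon(\tau)=2\dim\tau/(q-1)$ if $m_0=2$ and $\tau^N=0$.*
- *In (A), $\varepsilon(\sigma)=\delta(a\text{ represented})-1-\delta(\ell\text{ divides }|\mathcal P_a|)$.*
- *In (B), $\varepsilon(\eta)=-1-\delta(\ell\mid n)$.*
- *In (C), $\varepsilon(\sigma)=\delta(m_0=2)$ and $\varepsilon(k)=-1-\delta(\ell\text{ divides }|\mathcal P_a|)$.*
- *In (D) and (E), $\varepsilon(k)=-1-\delta(2\mid n)$.*

## 2. The structure of $\omega$ as an $H$-module

Let $J$ be the projective module of functions on $N\backslash H$. It has automorphisms $(\theta_tj)(h)=\chi(t)j(\mathsf d(t)^{-1}h)$, whose common fixed space is $C$. The map $\kappa=\sum_t\theta_t:J\to C$ is onto.

Let $c_1\in C$ be supported on $B$ with $c_1(1)=1$, and let $\delta_v$ be the indicator function of a vector $v$. Define $H$-maps
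$$i:C\to\omega,\quad i(c_1)=\delta_0,\qquad\qquad \pi:\omega\to C,\quad \pi(f)(h)=(hf)(0).$$
Up to scalars, the translates of $\delta_0$ are $\delta_0$ and the functions $\psi(cQ)$. Hence $i$ is an isomorphism onto $\omega^G$. Dually, $\pi$ is onto with kernel $\omega'$. Write $i_0,\pi_0$ for the analogous maps for $V_0$. The image of $i_0$ consists of the functions of $Q$.

Suppose $V=\mathbb H\perp V_1$, with $Q(x,y,v)=xy+Q(v)$. The partial Fourier transform
$$\Phi(y,s)(v)=\sum_x f(x,y,v)\psi(xs)$$
identifies $\omega$ with the functions $\Phi:\mathbb F^2\to\omega(V_1)$. Checking on $\mathsf n(c)$ and $\mathsf w$ gives the *mixed model*
$$(h\Phi)(u)=h\cdot\Phi(uh).\tag{1}$$

**Lemma 4.** *There is a decomposition $\omega=\omega(V_0)\oplus J^n\oplus P$, with $P$ projective, in which*
$$i(c)=(i_0c;\,c,\dots,c;\,0),\qquad q^n\pi(f;\,j_1,\dots,j_n;\,p)=\pi_0f+\sum_{s=1}^n q^{s-1}\kappa j_s.$$
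*The group $O(V_0)$ acts naturally on $\omega(V_0)$ and trivially on $J^n$. The isometry $g_t=\mathrm{diag}(t,t^{-1})$ of the last hyperbolic plane acts as $\theta_t$ on the last $J$, and trivially on the other copies and on $\omega(V_0)$.*

*Proof.* Separating $u=0$ from $u\ne0$ in (1) gives
$$\omega(V)=\omega(V_1)\oplus\operatorname{Ind}_N^H\omega(V_1).\tag{2}$$
The $N$-decomposition $\omega(V_1)=k\delta_0\oplus k[V_1\setminus0]$ splits the second term as $J\oplus$ projective. The $J$-component of $\Phi$ is $j(h)=(h\Phi)(0,1)(0)$.

The transform of $\delta_0$ has value $\delta_0$ on the line $y=0$ and vanishes elsewhere. Its components are therefore $(\delta_0,c_1,0)$. Also
$$qf(0)=\sum_s\Phi(0,s)(0)=\Phi(0,0)(0)+(\kappa j)(1).$$
Finally, $O(V_1)$ acts on the values of $\Phi$, and $g_t$ acts by $\Phi(u)\mapsto\Phi(tu)$. Induct on $n$. ∎

When $m_0=2$, let $R\le O(V_0)$ be the cyclic group of $q+1$ rotations. We recall the ordinary decomposition of $\omega(V_0)$ [Bu, §4.1], [Bo]. The $R$-fixed functions afford the Steinberg character. For $\vartheta\ne1$, the $\vartheta$-isotypic component affords the cuspidal character $\varphi_\vartheta=\varphi_{\vartheta^{-1}}$ of degree $q-1$. This is irreducible unless $\vartheta^2=1$, when it splits into two halves. It lies in the principal block exactly when $\vartheta$ has $\ell$-power order.

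Thus for $\ell\mid q^2-1$, the principal block component of $\omega(V_0)$ is the fixed space of $R_{\ell'}$. Its dimension is $1+(q-1)|R|_\ell$, which is prime to $\ell$.

**Lemma 5.** *If $\ell$ divides $|H|$, then $\omega(V_0)$ and $\omega$ each have exactly one nonprojective indecomposable summand. A direct summand of either is projective if and only if $\ell$ divides its dimension. For $m$ even, the nonprojective summand lies in the principal block.*

*Proof.* The dual of $\omega(V_0,Q)$ is $\omega(V_0,-Q)$, and the orthogonal sum of these two spaces is hyperbolic. By Lemma 4, $\operatorname{End}_k\omega(V_0)\cong k\oplus$ projective. So the stable endomorphism ring of $\omega(V_0)$ is $k$, which proves the first claim. The second follows because $\ell$ divides the dimension of every projective module, but not $q$. The third follows from the dimension computed above. ∎

## 3. The image of $kG$

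Let $\mathcal A$ be the image of $kG$ in $\operatorname{End}\omega$. Let $\mathcal I$ be its ideal generated by the elements $g-1$ with $g\in\Omega$. Then $\mathcal I\omega=\omega'$, and the common kernel of $\mathcal I$ is $\omega^G$. For $x\in\omega$ and $\lambda\in\omega^*$ put
$$\operatorname{Tr}(x,\lambda)f=\sum_{h\in H}\lambda(h^{-1}f)\,hx.$$

**Proposition 6.** *$\mathcal I$ is spanned by the $\operatorname{Tr}(x,\lambda)$ with $x\in\omega'$ and $\lambda(\omega^G)=0$. Equivalently, it consists of all composites of $H$-maps*
$$\omega\to\omega/\omega^G\to P\to\omega'$$
*with $P$ projective. It contains an idempotent whose image is a free $kH$-module of rank one.*

*Proof.* Write $V=\mathbb H^2\perp V_2$ and apply (1) twice. Then $\omega$ consists of the functions $\Phi:M_2(\mathbb F)\to\omega(V_2)$, with $(h\Phi)(A)=h\Phi(Ah)$. The rows of $A$ are $(y_1,s_1)$ and $(y_2,s_2)$.

Let $\mathbf e_j$ be the basis vector for the coordinate $x_j$. For $u\perp\mathbf e_j$, the group $\Omega$ contains the Eichler transformation
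$$v\mapsto v+(v,\mathbf e_j)u-(v,u)\mathbf e_j-Q(u)(v,\mathbf e_j)\mathbf e_j.$$
Substitution in the Fourier transform shows that $\mathcal A$ contains the following operators.

(i) Multiplication by $\psi(-t\det A)$, obtained from $j=1$ and $u=t\mathbf e_2$.

(ii) $\Phi(A)(v)\mapsto\psi\bigl(s_j((v,u)+y_jQ(u))\bigr)\Phi(A)(v+y_ju)$, for $u\in V_2$.

(iii) $\Phi(A)\mapsto\Phi(gA)$ for $g\in GL_2(q)$, obtained from the Levi subgroup $GL(\langle\mathbf e_1,\mathbf e_2\rangle)$.

Let $p_c$ be the projection onto the functions supported on $\det A=c$. The transformations in (i) have normal closure $\Omega$, so $\mathcal I$ is generated by the $p_c$ with $c\ne0$. These are conjugate by (iii). Thus $\mathcal I=\mathcal Ap_1\mathcal A$.

Let $\mathcal E$ be the algebra of $H$-equivariant operators that act separately on each value $\Phi(A)$ and vanish off $\det A=1$. Since $H$ acts regularly on these matrices, evaluation at $A=1$ gives $\mathcal E\cong\operatorname{End}_k\omega(V_2)$. At $A=1$, the operators (ii) are all translations of $V_2$ and all multiplications by its additive characters. These generate $\operatorname{End}_k\omega(V_2)$, so $\mathcal E\subseteq\mathcal I$.

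Let $x_0$ be supported at $A=1$ with value $\delta_0$, and put $\lambda_0(\Phi)=\Phi(1)(0)$. Then $\epsilon=\operatorname{Tr}(x_0,\lambda_0)$ is a nonzero idempotent of $\mathcal E$, with free image $kHx_0$. As $\mathcal E$ is simple with identity $p_1$, we have
$$\mathcal I=\mathcal A\epsilon\mathcal A=\operatorname{span}\operatorname{Tr}(\mathcal Ax_0,\lambda_0\mathcal A).$$
Using $\mathcal E$ and (iii), we see that $\mathcal Ax_0$ contains all functions supported on invertible matrices. In particular it contains $kHx_0$. Hence $\mathcal Ax_0=\mathcal A\epsilon\omega=\mathcal I\omega=\omega'$. Dually, $\lambda_0\mathcal A=\omega^*\mathcal I$ is the annihilator of $\omega^G$. ∎

If $m\ge6$, then $O(V_2)$ maps onto $G/\Omega$. We may multiply each element in (iii) by an element of $O(V_2)$ so that it lies in $\Omega$. The extra factor acts only on the values of $\Phi$. So Proposition 6, and the proof of Theorem 1, also apply to $\Omega$.

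*Proof of Theorem 1(a),(b).* For a submodule $L$, let $I(L)$ be spanned by the elements $\sum_h\lambda(h^{-1}f)h$ with $f\in L$ and $\lambda(\omega^G)=0$. This is a right ideal. By its definition and Proposition 6,
$${}^\perp I(L)=\{z\in kH:zL\subseteq\omega^G\},\qquad \mathcal IL=I(L)\omega'.$$
Thus $I(L)^-\subseteq L\subseteq I(L)^+$.

Suppose $I^-\subseteq L\subseteq I^+$. Then ${}^\perp I\subseteq{}^\perp I(L)$. Conversely, if $zL\subseteq\omega^G$, then $zIx_0\subseteq kHx_0\cap\omega^G=0$, so $zI=0$. The double annihilator property of $kH$ now gives $I=I(L)$. Taking $L=I^+$ gives $\mathcal II^+=I^-$, so $\Omega$ acts trivially on $I^+/I^-$.

Let $\ell\nmid q+1$, so that $\ell\ne2$, and let $g$ be a reflection. Its $(-1)$-eigenspace has dimension $q^{m-1}(q-1)/2$. This eigenspace is projective, by Lemma 5 or by Maschke's theorem. Proposition 6 therefore gives $(1-g)/2\in\mathcal I$. ∎

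## 4. A small model for the lattice

Let $\zeta f(v)=f(-v)$. We use triples $(\Lambda,Y,Y')$ of the following kinds, where $b$ is a block idempotent:

- $(kH,\omega,\omega')$;
- $(bkH,b\omega,b\omega')$ if $\ell\ne2$;
- $(bk\bar H,\ b(1+\zeta)\omega,\ b(1+\zeta)\omega')$ if $\ell=2$.

Put $Y_0=Y^G$, and take projective covers over $\Lambda$. For the blocks in Theorem 2 we have $M_b=e_aY$.

In every case $\mathcal I|_Y$ consists of all composites $Y\to Y/Y_0\to P\to Y'$ with $P$ projective over $\Lambda$. For the third kind, this holds because $\operatorname{Tr}(x,\lambda)$ restricts to the $\bar H$-trace of $((1+\zeta)x,\lambda)$.

Call a $\Lambda$-submodule $T$ a *core* if, with $T'=T\cap Y'$:

- $Y_0\subseteq T$, and $Y=T\oplus P$ for some projective $P\subseteq Y'$;
- no composite $P_\tau\to T'\to T/Y_0\to P_\tau$ is invertible, where the middle map is the natural one.

Cores exist, since an invertible composite splits another projective summand off $T$. The second condition holds if $T'$ is the direct sum of a module without projective summands and a projective module whose socle lies in $Y_0$. Indeed, then $\operatorname{soc}(\Lambda)T'\subseteq Y_0$. Every $T'$ in §§5–6 has this form.

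**Proposition 7.** *Let $T$ be a core and $e\in\Lambda$ an idempotent. The $G$-submodule lattice of $eY$ is isomorphic to the lattice of graded subspaces of*
$$eT\oplus\bigoplus_\tau eP_\tau$$
*that are stable under:*

(M1) *all $\Lambda$-maps $P_\tau\to P_{\tau'}$, $P_\tau\to T'$ and $T\to T/Y_0\to P_\tau$;*

(M2) *the maps $g_T=\mathrm{pr}_T\,g|_T$, for $g$ in a set generating $G$ modulo $\Omega$.*

*Each dimension of $eP_\tau$ contributes one composition factor $D_\tau$. Each dimension of $eT$ contributes a one-dimensional factor. Moreover, $\dim D_\tau$ is the multiplicity of $P_\tau$ in $P$.*

*Proof.* Restrict $\mathcal A$ and $\mathcal I$ to $Y$. By the last assertion of Proposition 6, the identity of $P_\tau$ factors through the natural map $T'\oplus P\to T/Y_0\oplus P$. The part through $T'$ is not invertible, so the part through $P$ is. Thus we may choose one copy of each $P_\tau$ in a decomposition of $P$.

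The projections $f_\tau$ onto these copies lie in $\mathcal I$ and generate it. The ideal $\mathcal I$ also contains $\mathrm{pr}_P$ and the maps (M1). Hence $f=\mathrm{pr}_T+\sum f_\tau$ lies in $\mathcal A$ and satisfies $\mathcal Af\mathcal A=\mathcal A$. So $L\mapsto fL$ is a Morita equivalence. Since $g\equiv g_T$ modulo $\mathcal I$, the algebra $f\mathcal Af$ is generated by the grading projections, (M1) and (M2).

A simple module killed by every $f_\tau$ is a $G/\Omega$-module, so it has dimension one. Since $f_\tau\mathcal Af_\tau=\operatorname{End}_\Lambda P_\tau$ is local, there is a unique simple module $D_\tau$ not killed by $f_\tau$, and $\dim f_\tau D_\tau=1$. It has no other graded component, because no composite through $T$ or another $P_{\tau'}$ is invertible. This gives its dimension. It is not one-dimensional, since the perfect group $\Omega$ acts nontrivially on it. ∎

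Any two idempotents of $\mathcal I$ with image isomorphic to $P_\tau$ are equivalent, and such an idempotent for $\omega$ restricts to one for $Y$. So $D_\tau$ is independent of the choices. Taking $Y=\omega$ and $e=1$ proves Theorem 1(c).

**Lemma 8.** *Use the grading projections, (M1), and any subset of (M2). Suppose the model of a $G$-submodule has a basis indexed by a poset, with labels the simple modules for these operators. Assume that:*

- *the algebra of these operators contains the projections by label;*
- *nodes with equal labels are comparable;*
- *each node generates exactly the span of the nodes at or below it.*

*Then this poset describes the $G$-submodule.*

*Proof.* On the nodes of one label, the corner algebra acts by scalars plus strictly triangular matrices. Each node generates all lower ones, so this corner module is uniserial. Hence the stable subspaces are the spans of down-sets. A down-set is determined by its number of nodes of each label.

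Since $G/\Omega$ is abelian, $G$ normalises the algebra generated by $1$, $\mathcal I$ and the chosen group elements. It permutes the submodules for that algebra and preserves their composition factors, which are restrictions of $G$-modules. It therefore fixes each of them. ∎

**Non-special blocks.** Here $bC=0$, so $Y_0=0$ and $Y'=Y$. If $m_0\le1$, every even function on $V_0$ lies in $i_0(C)$, so $\omega(V_0)$ contributes nothing to $Y$. If $m_0=2$, then $b$ is non-principal, and the contribution is projective by Lemma 5. Thus $T=0$ is a core.

The model is the right projective module $e_a\Lambda\cong P_\tau^*$. Its lattice is opposite to that of $P_\tau$, and the labelled lattices in §1.2 are self-dual. This proves the first part of Theorem 2.

**Two reductions.** From now on $b$ is special. If $\ell\nmid|\mathcal P_a|$, then $M=k\oplus e_aY'$. The model of $e_aY'$ is obtained by replacing $e_aT$ by $e_aT'$.

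Next suppose $\ell\mid q-1$, and write $J^n=J\otimes k^n$ in Lemma 4. The map $i$ involves only $\mathbf1=(1,\dots,1)$, and $\pi$ involves only the coordinate sum. Keep the subspace $k\mathbf1$ if $\ell\nmid n$, and the span of $\mathbf1$ and $(0,\dots,0,1)$ if $\ell\mid n$. This subspace has a complement on which the coordinate sum vanishes. The corresponding copies of $J$ can be moved into $P$.

A subscript $y$ denotes the copy belonging to $\mathbf1$. If $\ell\mid n$, a subscript $z$ denotes the copy belonging to $(0,\dots,0,1)$. If $\ell\nmid n$, the subscripts $y,z$ denote the same copy. In both cases, $i$ uses only the $y$-copy and $\pi$ only the $z$-copy.

## 5. The special block for $\ell\ne2$

**Case (A).** The simple module $\sigma$ is projective, and $Y_0\cong Y/Y'\cong\sigma$. If $\ell\nmid|\mathcal P_a|$, then $T=Y_0$ is a core and $T'=0$. Otherwise $Y_0\subseteq Y'$, and there is a core $T=Y_0\oplus\sigma$ with $T'=Y_0$. Proposition 7 gives the two stated structures.

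**Case (B).** Both factors $\xi,\eta$ of $C$ have a one-dimensional $N$-fixed space, on which $B$ acts by $\chi$. Hence $C=\xi\oplus\eta$ is the socle of $bJ=P_\xi\oplus P_\eta$, and the kernel of $\kappa$ on $bJ$ is the radical. Moreover $b\omega(V_0)=i_0(C)=\xi$, of dimension $1$, $(q+1)/2$ or $q$. Thus $\sigma=\xi$ exactly when $a$ is represented.

We have $\kappa|_C=q-1=0$ and $\pi_0(\delta_0)\ne0$. So $\pi i$ is nonzero on $\xi$. The summand $\xi\oplus P_\xi^n$ is therefore the direct sum of $i(\xi)$ and a projective submodule of $Y'$. We obtain the core
$$T=i(\xi)\oplus(P_{\eta,y}+P_{\eta,z}).$$
Its first term gives the summand $k$ when $a$ is represented. By §1.2, $e_aP_\xi\oplus e_aP_\eta$ has an alternating chain of $2r+1$ nodes.

If $\ell\nmid n$, then $T'=\operatorname{rad}P_\eta$ and $T/Y_0=P_\eta/\operatorname{soc}P_\eta$. The maps (M1) to and from this copy of $P_\eta$ are exactly the non-isomorphisms. So each node of $e_aP_\eta$ acquires an incomparable twin with the same strict order relations.

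If $\ell\mid n$, then
$$T'=P_{\eta,y}\oplus\operatorname{rad}P_{\eta,z},\qquad T/Y_0=(P_{\eta,y}/\operatorname{soc})\oplus P_{\eta,z}.$$
There are now two twins, together with the identity maps $P_{\eta,z}\to P_\eta\to P_{\eta,y}$.

In both cases each $D_\eta$ is replaced by its cell. Lemma 8 applies, and the one-dimensional factors are trivial by Theorem 1(b).

**Case (C).** Here $C=P_k$. Let $\alpha$ map $P_\sigma$ onto its uniserial submodule with $r$ factors $\sigma$. Identify $e_aP_\tau$ with $\operatorname{Hom}(P_\sigma,P_\tau)$. Then $e_aP_\sigma$ has basis $x_j=\alpha^j$ for $0\le j\le r$, and $e_aP_k$ has one basis vector $w$. Maps between projectives give $x_0>\dots>x_r$ and $x_0>w>x_r$.

Let $E$ be the nonprojective summand of Lemma 5. If $m_0=0$, then $E=k$ and $e_aE=0$.

If $m_0=2$, a reflection of $V_0$ fixes the $R$-invariant functions and interchanges $\vartheta$ and $\vartheta^{-1}$. Its $(-1)$-eigenspace on $b\omega(V_0)$ therefore has exactly $r$ composition factors, all $\sigma$. It has no projective summand, so it is isomorphic to $E$. The largest quotient of $P_\sigma$ without trivial factors is the uniserial module $\alpha(P_\sigma)$. Hence the indecomposable modules of the block without trivial factors are its quotients, and $E\cong\alpha(P_\sigma)$. The projective cover and injective hull of $E$ give a basis $u_1,\dots,u_r$ of $e_aE$ with
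$$x_{j-1}\mapsto u_j\mapsto x_j.$$

Now let $g$ be any reflection of $V$, with eigenspaces $Y_\pm$ on $Y$. By Lemma 5, $Y_+$ is projective and $Y_-=E\oplus$ projective. Also $Y_0\subseteq Y_+$ and $Y_-\subseteq Y'$.

If $\ell\nmid|\mathcal P_a|$, then $\pi i$ is nonzero on $e_aC$ and hence invertible. So $T=Y_0\oplus E$ is a core, with $T'=E$.

Otherwise $\pi(Y_0)\subseteq\operatorname{rad}C$. A complement to $Y_0$ in $Y_+$ then maps onto $C$, so it has a summand $C_z$ mapping isomorphically onto $C$. We obtain a core $T=E\oplus Y_0\oplus C_z$. Here $T'=E\oplus C'$, where $C'$ is the graph of a non-invertible map $Y_0\to C_z$. Thus $C'\cong P_k$ and $\operatorname{rad}C'=\operatorname{rad}Y_0$. This adds precisely the maps $z\mapsto w\mapsto y$, where $y$ spans $e_aY_0$ and $z$ spans $e_aC_z$.

Apply Lemma 8 with $g$, which is $-1$ on the $u_j$ and $+1$ on $y,z$. The factors $e_aY_0$ and $e_aY/e_aY'$ are trivial. Since $g$ was an arbitrary reflection, the remaining one-dimensional factors are $\mathrm{sgn}$. This proves (C).

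## 6. The special block for $\ell=2$

Put $E=b(1+\zeta)\omega(V_0)$. It has no $N$-fixed vectors, and hence no trivial composition factors.

We have $(1+\zeta)J=\operatorname{Ind}_N^{\bar H}k$, whose principal block component is $P_k$. It contains $C$, and it maps onto $C$ by $\bar\kappa((1+\zeta)j)=\kappa j$. Thus $C$ has head $k$, socle $k$ and heart $\sigma\oplus\sigma'$.

The module $Y_0$ consists of the invariant functions vanishing at $0$, so $Y_0=i(\operatorname{rad}C)$. An even function has sum zero on each nonzero orbit. So $\pi$ maps the even functions onto $k\pi(\delta_0)=\operatorname{soc}C$. Consequently $Y'$ is the kernel of the well-defined map
$$\bar\pi:Y\to C/\operatorname{soc}C,\qquad (1+\zeta)f\mapsto\pi f.$$
On $e_aE$, this is a nonzero multiple of the sum over the points of $V_0$ of norm $a$.

The reduction in §4 gives $T=E\oplus(P_y+P_z)$, where $P_y,P_z$ are copies of $P_k$. Put
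$$K=\ker(\bar\pi|_{E\oplus P_z}),\qquad K^\vee=(E\oplus P_y)/\{(i_0c,c):c\in\operatorname{rad}C\}.$$
Then
$$(T',\,T/Y_0)=\begin{cases}(K,\ K^\vee)&n\text{ odd},\\ (K\oplus P_y,\ K^\vee\oplus P_z)&n\text{ even}.\end{cases}\tag{3}$$
All one-dimensional factors are trivial, since $G/\Omega$ is a 2-group.

### Case (D): $q\equiv1\pmod4$

By §1.2, $\operatorname{rad}C=\operatorname{soc}^2P_k$, and $\bar\kappa$ identifies $P_k/\operatorname{rad}^2P_k$ with $C/\operatorname{soc}C$.

The module $E$ consists of the functions of $Q$ vanishing at $0$. For $m_0=2$, this uses $R=R_{2'}\times\{\pm1\}$. So $E=i_0(\operatorname{rad}C)$ is the direct sum of those of $\sigma,\sigma'$ whose square class is represented. Each represented class has an odd number of points in $V_0$, so $\bar\pi$ is injective on $E$.

Projection therefore identifies $K$ with the submodule $P'$ of $P_z$ satisfying
$$\operatorname{rad}^2P_z\subseteq P'\subseteq\operatorname{rad}P_z,\qquad P'/\operatorname{rad}^2P_z\cong E.$$
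Similarly $K^\vee=P_y/P''$, where $\operatorname{soc}P_y\subseteq P''\subseteq\operatorname{soc}^2P_y$ and $\operatorname{soc}^2P_y/P''\cong E$. In particular $T$ is a core.

The space $\bigoplus_\tau e_aP_\tau$ has a chain of nodes $x_0>w_1>x_1>\dots>w_{2r}>x_{2r}$. Let $y_j,z_j$ be the copies of $w_j$ in $P_y,P_z$. Up to lower terms, the remaining operators are as follows.

- The maps $P_k\to P'$ and $P_y/P''\to P_k$ are exactly the non-isomorphisms of $P_k$. They give $w_j>z_{j+1}$ and $y_j>w_{j+1}$.
- If $\tau\in\{\sigma,\sigma'\}$ occurs in $E$, all maps $P_\tau\to P_z$ and $P_y\to P_\tau$ are allowed. They give $y_j>x_j>z_{j+1}$ for $x_j$ of type $\tau$.
- If $\tau$ does not occur in $E$, the maps $P_\tau\to P'$ land in $\operatorname{rad}^2P_z$, whose head is $k^2$. They factor through $P_k^2$ and give nothing new. The dual statement holds for maps $P_y/P''\to P_\tau$.
- For $n$ even, (3) also gives $z_j>w_j>y_j$.

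Let $t$ generate $\mathbb F^*$. The kernel of $\theta_t-1$ on $P_k$ is $C$. So this endomorphism is nilpotent, and its kernel on $e_aP_k$ has dimension one. It therefore sends $w_j$ to a nonzero multiple of $w_{j+1}$ plus lower terms, for $j<2r$. By Lemma 4, $(g_t)_T-1$ sends both $y_j$ and $z_j$ to $(\theta_t-1)z_j$. This gives $y_j>z_{j+1}$.

If $a$ is not represented, then $e_aE=0$, and these nodes form a basis of the model of $M$. If $a$ is represented, then $|\mathcal P_a|$ is odd. Replace $z_1$ by its lift $z_1+u\in K$, where $u\in e_aE$. The nodes now form a basis of the model of $e_aY'$. Modulo $Y_0$, the vector $u$ is a multiple of $y_{2r}$, so this replacement adds only lower terms.

The relations found are exactly those in (D), and Lemma 8 completes the proof.

### Case (E): $q\equiv3\pmod4$

Here $P_k=C$. Let $U\subseteq P_{\sigma'}$ and $U'\subseteq P_\sigma$ be the uniserial submodules of length $2r$ without trivial factors. They are also the largest quotients of $P_\sigma$ and $P_{\sigma'}$, respectively, without trivial factors.

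Alternating composites of $P_\sigma\twoheadrightarrow U$ and $P_{\sigma'}\twoheadrightarrow U'$ give a basis $x_0,\dots,x_{2r}$ of $e_aP_\sigma\oplus e_aP_{\sigma'}$. Let $w$ span $e_aP_k$. The maps between projectives are generated by
$$x_j\mapsto x_{j+1},\qquad x_0\mapsto w\mapsto x_{2r}.\tag{4}$$

If $m_0=0$, then $E=0$. If $m_0=1$, then $E$ is $\sigma$ or $\sigma'$, according as $a$ is or is not represented.

**Lemma 9.** *If $m_0=2$, then $E\cong U\oplus U'$. If $\rho$ generates $R$, then $\operatorname{rad}^jE=(1+\rho)^jE$ for all $j$.*

*Proof.* The module $E$ consists of the functions on $V_0\setminus0$ invariant under $\pm R_{2'}$. It has dimension $2r(q-1)$, and hence length $4r$. The quotient $E/(1+\rho)E$ contains each nontrivial character of $N$ once. Its factors are therefore $\sigma$ and $\sigma'$.

Identify $(V_0,Q)$ with $\mathbb F_{q^2}$ and its norm. Let $\beta$ generate $\mathbb F_{q^2}^*$. We may take $\rho=\beta^{q-1}$. For $c\ne0$ put $c'=cQ(\beta)$.

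The operator $e_{c'}\mathsf d(t)\mathsf we_c$ has matrix entries proportional to $\psi(t(u,v))$, where $Q(u)=c$ and $Q(v)=c'$. As $t$ varies, linear combinations give the entries $F((u,v))$ for any function $F:\mathbb F\to k$ of sum zero. Now $(u,v)=c\operatorname{tr}(v/u)$, and $v/u$ has the nonsquare norm $Q(\beta)$. So $(u,v)$ takes only $(q+1)/2<q$ values, and $F$ may be prescribed freely on these.

Take $F$ to be 1 at $c\operatorname{tr}\beta$ and 0 at the other values taken. We obtain an element of $e_{c'}kHe_c$ acting by
$$\delta_u\mapsto\delta_{\beta u}+\delta_{\beta^qu}=(1+\rho)\delta_{\beta u}.$$
Since $c'/c$ is a nonsquare, this element kills $k$, $\sigma$ and $\sigma'$. Hence $(1+\rho)E\subseteq\operatorname{rad}E$. Thus $E$ is a quotient of $U\oplus U'$, and lengths give equality. It follows that $\operatorname{rad}E=(1+\rho)E$. The claim for all $j$ follows because $\rho$ commutes with $H$. ∎

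If $E\ne0$, then $K$ is a nonsplit extension of $E$ by $k$. Indeed, a complement would have no trivial factor. It would therefore project to zero in $P_z$, forcing $\bar\pi|_E=0$. So $K$ and $E$ have the same projective cover. Dually, $K^\vee$ and $E$ have the same injective hull.

The only trivial factor of $K$ lies in its socle. Hence $K$ has no projective summand, and $T$ is a core.

Let $y,z$ span $e_aP_y,e_aP_z$. Define $\lambda:e_aE\to k$ by $\bar\pi u=\lambda(u)\bar\pi z$. Define $u_*\in e_aE$ by $u_*+y\in Y_0$. By (3), the operators (M1) are generated by (4) and the following.

- Each map $x\mapsto u$ from the projective cover of $E$ lifts to $x\mapsto u+\lambda(u)z$.
- Each map from $E$ to its injective hull extends by sending $y$ to the image of $u_*$. For $n$ even, it sends $z$ to $0$.
- For $n$ even, there are also the maps $z\mapsto w\mapsto y$.

*First row of the table.* Here $e_aE=0$. For $n$ odd the node $y$ is isolated. For $n$ even we add $z>w>y$. Apply Lemma 8.

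*Second row.* Here $e_aE=ku_*$ and $\lambda(u_*)\ne0$. We have
$$x_0\mapsto u_*+\lambda(u_*)z,\qquad u_*\mapsto x_{2r},\qquad y\mapsto x_{2r}.$$
For $n$ odd, $|\mathcal P_a|$ is even, so $u_*+y\in T'$ and $\lambda(u_*)=1$. The basis $u_*+y,\ u_*$ of $e_aT$ gives the starred diagram. For $n$ even, $|\mathcal P_a|$ is odd. The basis $z'=u_*+\lambda(u_*)z,\ y$ of $e_aT'$ gives $x_0>z'>w>y>x_{2r}$, and Lemma 8 applies.

*Third row.* Let $u_1,\dots,u_{2r}$ be the copies of $x_1,\dots,x_{2r}$ in $e_a(U\oplus U')$. The cover and hull of $E$ give $x_{j-1}\mapsto u_j\mapsto x_j$. The functional $\lambda$ is a nonzero multiple of the sum over points, and $u_*$ is a nonzero constant function on the vectors of norm $a$. By Lemma 9, $\lambda(u_j)\ne0$ exactly when $j=1$, and $u_*$ is a multiple of $u_{2r}$.

For $n$ odd, $|\mathcal P_a|$ is odd. The basis $u_1+\lambda(u_1)z,\ u_2,\dots,u_{2r}$ of $e_aT'$ gives the stated poset, and Lemma 8 applies.

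For $n$ even, rescale $y$ and $z$ so that $u_*=u_{2r}$ and $\lambda(u_1)=1$. The operators are then generated by the graded components of
$$x_0\mapsto u_1+z,\quad x_j\mapsto u_{j+1}\ (0<j<2r),\quad u_j\mapsto x_j,\quad z\mapsto w\mapsto y\mapsto x_{2r}.$$
This is the operator $\partial$ of the starred diagram.

It remains to check (M2) in the two starred cases. There $G$ is generated by $\Omega$, $O(V_0)$ and the $g_t$. The $g_t$ act trivially on $T$, since $P_k=C$. So does $O(V_0)=\{\pm1\}$ when $m_0=1$.

Let $m_0=2$, and let $g$ be a reflection of $V_0$. It is unipotent and preserves the radical series of $E$. Hence $g-1$ kills $y,z$ and maps $u_j$ into $\langle u_{j+1},\dots,u_{2r}\rangle$. Suppose a $\partial$-stable graded subspace contains a vector whose first nonzero $u$-coordinate has index $j<2r$. Then it contains $x_j,\dots,x_{2r}$, and hence $u_{j+1},\dots,u_{2r}$. So it is $g$-stable. This completes the proof of Theorem 2. ∎

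## 7. Dimensions and examples

*Proof of Theorem 3.* Put $V_j=V_0\perp\mathbb H^j$. By (2),
$$\omega=\omega(V_0)\oplus\bigoplus_{j<n}\operatorname{Ind}_N^H\omega(V_j).$$
The usual counts of vectors on quadrics give $\sum_{j<n}|\{v\in V_j:Q(v)=c\}|=\nu_c$. By Frobenius reciprocity, the induced modules contain the projective cover of $\tau$ exactly $\sum_c\nu_c\dim e_c\tau$ times. For $\ell=2$, multiplication by $1+\zeta$ takes projective covers for $H$ to those for $\bar H$.

By Proposition 7, $\varepsilon(\tau)$ is the number of summands $P_\tau$ contributed to $Y$ by $\omega(V_0)$, minus the number in the core. The cores are listed in §§4–6. The contribution of $\omega(V_0)$ is as follows.

- In a non-special block it is zero unless $m_0=2$. In that case it is projective, and its character is the sum of the constituents of $\sum_{\vartheta\ne1}\varphi_\vartheta$ lying in the block. So for $\tau^N=0$, it contains $P_\tau$ twice if $\dim\tau=q-1$ and once if $\dim\tau=(q-1)/2$.
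- In (A) it is $\sigma$ if $a$ is represented, and zero otherwise.
- In (C) with $m_0=2$, it has one factor $k$ and $2r+1$ factors $\sigma$. So it is $E\oplus P_\sigma$.
- In all other cases it has no projective summand.

Subtracting gives the stated values. ∎

**Example.** Take $O_5(5)$ and $\ell=2$. Labelling simple modules by their dimensions, the module on the orbit of 300 points is
$$104\ \oplus\ \bigl(\{40,1\}>24>1>64>1>24>\{40,1\}\bigr),$$
where braces enclose incomparable nodes. In general, the Loewy length and the number of one-dimensional factors are unbounded as $q$ varies.

**Comparison with $q=2,3$.** Case (C) with $q=2$, and case (E) with $q=3$, have $r=1$ and recover the difficult orthogonal cases of [HN1] and [HN2].

One picture there needs a qualification. In the last row of [HN2, Table 2], which is our $m_0=2$ with $n$ even, the middle section computed in that paper agrees with ours. However, the constant function is the diagonal vector $u_2+y$, and $x_1$ generates a uniserial module $D_{\sigma'}>k>D_\sigma$. So that drawing should not be read as a poset. The starred diagram gives the exact lattice.
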